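\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{fullpage,amssymb,mathtools,bm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\gX}{\mathsf{X}}
\newcommand{\gZ}{\mathsf{Z}}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\cs}{\mathsf{c}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dcl}{D^{\mathrm{cl}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\al}{{\bm\alpha}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Res}{Res}

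\begin{document}

\title{An integrable long-range XYZ chain \\ containing the Inozemtsev chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every odd number of sites we construct a translation-invariant integrable spin chain whose short-range limit is the periodic Heisenberg \textsc{xyz} chain and whose isotropic limit is the elliptic Inozemtsev chain. Such a chain has been missing from the landscape of long-range integrability. The construction is exact at finite length and finite range.

The chain is defined by an explicit $Q$-operator, obtained by freezing a determinant of matrix-valued theta functions of genus two. The resulting transfer matrices commute and deform those of the eight-vertex model. Their logarithmic derivatives are local order by order in the range, until the interactions wrap the chain. For generic parameters the complete spectrum, wrapping corrections included, is given by one Wronskian equation.
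\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mathematical version}
The Heisenberg chain has two well-known elliptic generalisations. In the first, the spectral parameter lives on an elliptic curve. This gives the eight-vertex model and the \textsc{xyz} chain \cite{Bax}, governed by the Sklyanin algebra \cite{Skl}. In the second, the sites lie on an elliptic curve. This gives the Inozemtsev chain \cite{Ino}, governed by the elliptic Calogero--Moser system \cite{Cha}. To our knowledge no common generalisation has been found.

We construct one. The two curves merge into an abelian surface with period matrix $\left(\begin{smallmatrix}\tau&\eta\\ \eta&\omega\end{smallmatrix}\right)$, where $\eta$ is Baxter's crossing parameter. The commuting operators come from a Slater determinant on an $N$-fold cover of this surface. They obey a linear `wheel condition', from which we derive their commutativity and both limits.

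\subsection{Theoretical-physical version}
Klabbers and Lamers arrange integrable chains by interaction range and spin symmetry \cite[Fig.~1]{KL1}. The isotropic row runs from the \textsc{xxx} chain, through the Inozemtsev chain, to the Haldane--Shastry chain. Next to the \textsc{xyz} chain they leave a question mark. Freezing \cite{Pol} of elliptic spin-Ruijsenaars systems, as developed in \cite{KL3}, gives two families, and neither fills this spot.
\begin{itemize}
\item \textbf{Face-type.} The $q$-deformed Inozemtsev chain \cite{KL1} has the right isotropic limit, but it conserves $S^z$.
\item \textbf{Vertex-type.} The Matushko--Zotov chain \cite{MZ} is fully anisotropic, but its short-range limit is an \textsc{xx} chain with deformed antiperiodic boundary, and it does not contain the Inozemtsev chain \cite{KL2}.
\end{itemize}
General long-range deformations can be generated perturbatively \cite{BBL}, with Lax operators and wrapping terms found order by order \cite{Gom,dLR}. Inhomogeneous chains reproduce some of them up to wrapping, at the cost of translation invariance \cite{BBL,Ser}.

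Our chain instead comes from the level above Ruijsenaars systems, the double-elliptic (\textsc{dell}) system. The $Q$-operator below has the shape of the Koroteev--Shakirov current \cite{KS} in determinant form \cite{GZ}, with $2\times2$ matrices in place of shift operators. Koroteev \cite{Kor} recently proved that the \textsc{dell} hamiltonians commute, as formal series and for generic shift, and also studies Wronskians on abelian surfaces. Our commutativity statement is a finite-dimensional relative of his result, with an independent proof. Our main contribution is that this commuting family is a spin chain with the two required limits.

\subsection{Overview of the results}
Throughout, $N=2M+1\geqslant3$ is odd and $\omega\in\I\,\mathbb{R}_{>0}$ is fixed. The parameters are the anisotropy $\eta$ and the range $t=\E^{2\pi\I\tau}$. We put $q=t^N$ and define fractional powers through $\tau$. Our theta series converge on the connected domain
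\[
\mathcal U=\bigl\{(t,\eta):|t|<\exp\bigl(-2\pi(\operatorname{Im}\eta)^2/\operatorname{Im}\omega\bigr)\bigr\}.
\]
`Generic' means outside a proper analytic subset. We call $t=\eta=0$ the \emph{\textsc{xxx} point}.

Let $f_0=\theta,f_1,f_2,f_3$ be the Jacobi theta functions of modulus $\omega$, normalised as in \S\ref{app:ell}. Let $\sigma^0=1,\sigma^1,\sigma^2,\sigma^3$ be the Pauli matrices and $P_{ij}$ the spin permutation. With sites taken mod $N$, the two hamiltonians to be connected are
\begin{equation}\label{eq:two}
H_{\textsc{xyz}}=\frac{\eta}{2\,\theta(\eta)}\sum_{j=1}^N\Bigl(\theta'(\eta)+\sum_{a=1}^3f_a(\eta)\,\sigma^a_j\sigma^a_{j+1}\Bigr),\qquad
H_{\mathrm{Ino}}=\sum_{j=1}^N\sum_{\substack{d\geqslant1\\ N\nmid d}}\frac{t^{d-1}}{(1-t^d)^2}\,P_{j,j+d}.
\end{equation}
Both equal $H_{\textsc{xxx}}=\sum_jP_{j,j+1}$ at the \textsc{xxx} point.

Let $e_0,e_1$ be the standard basis of $\C^2$, with subscripts read mod $2$, and set
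\[
\phi(u)=\sum_{m\in\Z}\E^{\pi\I\omega m^2/2+\pi\I mu}\,e_m .
\]
Write $|\bm m|=\sum_jm_j$ and $\bm\rho=(-M,\dots,M)$. Let $\sgn$ be the alternating function on $(\Z/N)^N$ with $\sgn(\bm\rho)=1$. Summing over $\bm m\in\Z^N$, define
\begin{equation}\label{eq:Q}
\begin{aligned}
\mathcal Q(u)&=\sum_{|\bm m|=0}\sgn(\bm\rho+\bm m)\bigotimes_{j=1}^N t^{m_j^2/4}\,\phi(u+m_j\eta)\,e_{m_j}^{\top},\\
T_0(u)&=\sum_{|\bm m|=0}\sgn(\bm\rho+\bm m)\prod_{j=1}^N t^{m_j^2/2}\,\theta(u+m_j\eta).
\end{aligned}
\end{equation}

Since $N$ is odd, $\gX=\prod_j\sigma^1_j$ and $\gZ=\prod_j\sigma^3_j$ anticommute. Put $\HH=\ker(\gZ-1)$ and identify $\C^2\otimes\HH$ with $(\C^2)^{\otimes N}$ by $e_i\otimes h\mapsto\gX^ih$. Operators on $\HH$ then become the operators commuting with $\gX$ and $\gZ$. We have $\mathcal Q(u)=\Q(u)\,e_0^\top$ for a column $\Q=(\Q_0,\Q_1)^\top\in\FF\otimes\operatorname{End}\HH$. Here $\FF$ is the $N$-dimensional space of entire functions $Q\colon\C\to\C^2$ with
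\begin{equation}\label{eq:F}
Q(u+1)=\sigma^3Q(u),\qquad Q(u+\omega)=\E^{-\pi\I N(u+\omega/2)}\,\sigma^1Q(u).
\end{equation}
Writing $Q\wedge Q'=Q_0Q'_1-Q_1Q'_0$, define
\[
\Wr[Q](u)=\sum_{n\geqslant0}(-1)^nq^{n(n+1)/2}\;Q\bigl(u+(n+\tfrac12)\eta\bigr)\wedge Q\bigl(u-(n+\tfrac12)\eta\bigr).
\]

\begin{thm*}[Theorems~\ref{thm:comm} and \ref{thm:spec}]
For generic $t,\eta,u_0$ the operators $\widetilde\Q_i(u)=\Q_i(u)\,\Q_0(u_0)^{-1}$ all commute. The joint eigenvalues of the transfer matrices
\begin{equation}\label{eq:T}
T(u)=T_0(u)\,\frac{\widetilde\Q(u+\eta)\wedge\widetilde\Q(u-\eta)}{\Wr[\widetilde\Q](u)}
\end{equation}
are exactly the functions $Q(u+\eta)\wedge Q(u-\eta)$ with $Q\in\FF$ and $\Wr[Q]=T_0$.
\end{thm*}

\begin{thm*}[Theorems~\ref{thm:short} and \ref{thm:iso}]
At $t=0$, \eqref{eq:T} is the eight-vertex transfer matrix. As $\eta\to0$, the operator $\eta^{-N}T(\eta s)$ tends to a transfer matrix for the Inozemtsev chain.
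\end{thm*}

These lead to the main result.

\begin{thm*}[Theorem~\ref{thm:main}]
There is a translation-invariant hamiltonian $H(t,\eta)$ commuting with all $T(u)$ such that
\[
H(0,\eta)=H_{\textsc{xyz}},\qquad H(t,0)=H_{\mathrm{Ino}}.
\]
For $2k+2<N$, its coefficient of $t^k$ has an $N$-independent density of range at most $2k+2$. Its spectrum is real for small $t>0$ and small imaginary $\eta$.
\end{thm*}

The transfer matrix is explicit, whereas $H$ is obtained from it by a finite recursion rather than a closed formula. Even $N$ is not treated.

\subsection{Outline}
In \S\ref{sec:scalar} we introduce the theta functions and the equilibrium. In \S\ref{sec:spin} we add spins and prove commutativity at arbitrary particle positions. In \S\ref{sec:freeze} we freeze, and obtain the short-range limit, the spectrum and locality. In \S\ref{sec:hybrid} we take the isotropic limit and construct $H$. Open questions are in \S\ref{sec:disc}. Two appendices collect facts about the nearest-neighbour models.

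\section{Scalar case}\label{sec:scalar}

\subsection{Theta functions on an abelian surface}
Write $y=(x,w)\in\C^2$. Let $\mathcal G$ be the space of entire $2\times2$-matrix-valued functions $g(y)$ with
\begin{equation}\label{eq:G}
\begin{aligned}
g(x+1,w)&=-g(y),& g(x+N\tau,w+N\eta)&=-\E^{-\pi\I N(2x+N\tau)}g(y),\\
g(x,w+1)&=-\sigma^3g(y)\sigma^3,& g(x+\eta,w+\omega)&=-\E^{-\pi\I(2w+\omega)}\sigma^1g(y)\sigma^1.
\end{aligned}
\end{equation}
Fourier expansion in $x$ shows that $\mathcal G$ has the basis
\[
g_{\alpha,l}(y)=\sum_{n\equiv l\ (N)}(-1)^n\,t^{\nu^2/2}\,\E^{2\pi\I\nu x}f_\alpha(w+\nu\eta)\,\sigma^\alpha,\qquad \nu=n+\tfrac12,
\]
with $0\leqslant\alpha\leqslant3$ and $l\in\Z/N$. These functions satisfy
\begin{equation}\label{eq:gsym}
\begin{gathered}
g_{\alpha,l}(x+1/N,w)=\E^{\pi\I(2l+1)/N}g_{\alpha,l}(y),\qquad
g_{\alpha,l}(x+\tau,w+\eta)=-\E^{-\pi\I(2x+\tau)}g_{\alpha,l+1}(y),\\
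g_{\alpha,l}(-y)=\pm\,g_{\alpha,-l-1}(y),\quad\text{with the upper sign only for }\alpha=0 .
\end{gathered}
\end{equation}
Define $\Dcl(\bm y)=\det[g_{0,\rho_k}(y_j)]_{j,k=1}^N$, viewing $g_{0,l}$ as a scalar.

\begin{dfn}
A \emph{tensor} is a set of numbers $C_\al(\bm n)$, with $\al\in\{0,1,2,3\}^N$ and $\bm n\in(\Z/N)^N$, that is alternating in the pairs $(\alpha_j,n_j)$, invariant under $\bm n\mapsto\bm n+(1,\dots,1)$, and zero unless $|\bm n|\equiv0$. We put
\[
O_C(\bm y)=\sum_{\al,\bm n}C_\al(\bm n)\bigotimes_jg_{\alpha_j,n_j}(y_j).
\]
\end{dfn}
By \eqref{eq:gsym}, the $O_C$ are the alternating elements of $\mathcal G^{\otimes N}$ that transform like $\Dcl$ when all $y_j$ are translated by $(1/N,0)$ or by $(\tau,\eta)$. The function $\Dcl$ itself comes from the tensor $\sgn$, supported at $\al=0$. We write $\#\al$ for the number of nonzero $\alpha_j$.

Call $\bm y$ \emph{centred} if $\sum_jy_j=0$. For such $\bm y$, splitting off the centre of mass gives
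\begin{gather}
O_C\bigl(\bm y+(z,u)\bigr)=\sum_{k\in\Z+1/2}(-1)^{k-1/2}q^{k^2/2}\,\E^{2\pi\I kNz}\,T_C(u+k\eta),\label{eq:com}\\
T_C(u)=\sum_{\bm n\in\Z^N,\,|\bm n|=0}\ \sum_\al C_\al(\bm n)\prod_jt^{n_j^2/2}\,\E^{2\pi\I n_jx_j}f_{\alpha_j}(u+w_j+n_j\eta)\,\sigma_j^{\alpha_j}.\notag
\end{gather}
The scalar $T_0=T_{\sgn}$ is the classical \textsc{dell} generating function \cite{KS,GZ}, with positions $x_j$ and momenta $w_j$.

\subsection{The equilibrium configuration}
Put $y_j^\star=-\rho_j\,(\tau,\eta)$. The positions are equispaced and the momenta are linear in $j$, as for the equilibrium $B=S$ of \cite{KL3}. Dropping the overall factor $\prod_jt^{-\rho_j^2/2}$, at $\bm y^\star$ we have
\begin{equation}\label{eq:frozen}
T_C(u)=\sum_{|\bm m|=0}\sum_\al C_\al(\bm\rho+\bm m)\prod_jt^{m_j^2/2}f_{\alpha_j}(u+m_j\eta)\,\sigma_j^{\alpha_j}.
\end{equation}
This is translation invariant, because an $N$-cycle is an even permutation. For $C=\sgn$ it is the $T_0$ of \eqref{eq:Q}.

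\section{Double-elliptic system with spins}\label{sec:spin}

\subsection{A matrix-valued determinant}
For $k\in\Z/N$ define
\[
\Phi_k(y)=\sum_{n\equiv k\ (N)}t^{n^2/4}\,\E^{\pi\I nx}\,\phi(w+n\eta)\,e_n^\top,\qquad
\D(\bm y)=\sum_{\bm k\in(\Z/N)^N}\sgn(\bm k)\bigotimes_j\Phi_{k_j}(y_j).
\]
Determinants with mutually commuting rows are a known source of commuting operators \cite{ER}. From \eqref{eq:phi} we get $\Phi_k(-y)=\Phi_{-k}(y)$ and
\begin{align*}
\Phi_k(x+1,w)&=\Phi_k(y)\,\sigma^3,&\Phi_k(x+\tau,w+\eta)&=\E^{-\pi\I(x+\tau/2)}\,\Phi_{k+1}(y)\,\sigma^1,\\
\Phi_k(x,w+1)&=\sigma^3\,\Phi_k(y),&\Phi_k(x+\eta,w+\omega)&=\E^{-\pi\I(w+\omega/2)}\,\sigma^1\Phi_k(y).
\end{align*}
Let $\bar A=\tr A-A$ be the adjugate of a $2\times2$ matrix. Since $N$ is odd, comparison with \eqref{eq:G} gives
\begin{equation}\label{eq:inG}
\Phi_k(y+y')\,\bar\Phi_l(y-y')\in\mathcal G\qquad\text{for each fixed }y'\in\C^2 .
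\end{equation}

\begin{dfn}
A function $O(\bm y)$ obeys the \emph{wheel condition} (cf.\ \cite{FO}) if $O(\bm y)\,(1-P_{12})=0$ whenever $y_1=y_2$.
\end{dfn}

\begin{prp}\label{prp:inv}
For generic $(t,\eta)$, the function $\D^\vee=\Dcl\,\D^{-1}$ exists, is a linear combination of the products $\bigotimes_j\bar\Phi_{k_j}(y_j)$ with constant coefficients, and obeys the wheel condition.
\end{prp}
\begin{proof}
Put $\Phi=\sum_k\xi_k\Phi_k$. By \eqref{eq:inG}, $\det\Phi=\sum_l\kappa_l(\xi)\,g_{0,l}$ for $N$ quadratic forms $\kappa_l$. By \eqref{eq:phi}, the value of $\eta^{-1}\det\Phi$ at $\eta=0$ is a nonzero constant times $\theta(w)\,(h_0'h_1-h_0h_1')$, where $h_i(x)=\sum_{n\equiv i\,(2)}\xi_n\,t^{n^2/4}\,\E^{\pi\I nx}$. If $\xi\neq0$ then $h_0$ and $h_1$ are both nonzero, since $\xi_n$ has odd period. They have no Fourier mode in common, so their Wronskian is nonzero. Hence the resultant of the $\kappa_l$ is nonzero for generic $(t,\eta)$.

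Write $\kappa_l=\sum_ka_{lk}\,\xi_k$ with linear forms $a_{lk}$. When the resultant is nonzero, the degree-$N$ part of $\C[\xi]/(\kappa_1,\dots,\kappa_N)$ is one-dimensional. It is spanned by the class of $\det a$, and this class does not depend on the choice of $a$ \cite{SS}. Let $\Res$ be the functional on it with $\Res\det a=1$.

Suppose that $\sum_kA_{jk}\,\xi_k=\sum_lB_{jl}\,\kappa_l$ for $N\times N$ matrices $A$ of linear forms and $B$ of numbers. Then $\Res\det A=\det B$. Indeed, if $B$ is invertible then $B^{-1}A$ is a choice of $a$. In general, apply this to $(A+\epsilon a,B+\epsilon)$ and let $\epsilon\to0$.

For each $j$ choose a matrix entry, and let $A_{jk}$ and $B_{jl}$ be that entry of $\Phi_k(y_j)\,\bar\Phi(y_j)$ and of $g_{0,l}(y_j)$. Running over all choices gives
\[
\D(\bm y)\,\Res\bigotimes_j\bar\Phi(y_j)=\Dcl(\bm y).
\]
So $\D^\vee=\Res\bigotimes_j\bar\Phi(y_j)$. Finally, $(\bar\Phi\otimes\bar\Phi)(1-P)=\det\Phi\cdot(1-P)$, and $\det\Phi$ lies in the ideal killed by $\Res$.
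\end{proof}

\subsection{The wheel condition}
Let $(a,b,c)$ denote a cyclic permutation of $(1,2,3)$, and put $\sn_a=f_0f_a$ and $\cs_a=f_bf_c$. The constants $\lambda_a\neq0$ are defined by \eqref{eq:add}. We display only the first two slots of a tensor.

\begin{lem}
$O_C$ obeys the wheel condition if and only if, for all $k\in\Z$ and all $a$,
\begin{equation}\label{eq:wheel}
\begin{aligned}
\sum_{n+n'=k}t^{\lfloor(n'-n)^2/4\rfloor}\bigl(\cs_a(d)\,C_{a0}(n,n')-\I\lambda_a\sn_a(d)\,C_{bc}(n,n')\bigr)&=0,\\
\sum_{n+n'=k}t^{\lfloor(n'-n)^2/4\rfloor}\bigl(\sn_a(d)\,C_{a0}(n,n')-\I\,\cs_a(d)\,C_{bc}(n,n')\bigr)&=0,
\end{aligned}
\qquad d=\frac{n'-n}{2}\,\eta .
\end{equation}
\end{lem}
\begin{proof}
An operator $\sum_iA_i\otimes B_i$ kills the singlet exactly when $\sum_iA_i\bar B_i=0$. Set $y_1=y_2$, take a Fourier coefficient in $x$, and shift $w$. The condition becomes
\[
\sum_{n+n'=k}t^{(n'-n)^2/4}\sum_{\alpha,\beta}C_{\alpha\beta}(n,n')\,f_\alpha(w-d)\,f_\beta(w+d)\,\sigma^\alpha\bar\sigma^\beta=0 .
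\]
As $C$ is alternating, the $\sigma^0$-component vanishes identically. For the same reason the $\sigma^a$-component is twice the sum with summand $C_{a0}\,f_a(w-d)f_0(w+d)-\I\,C_{bc}\,f_b(w-d)f_c(w+d)$. Now use \eqref{eq:add} and take the coefficients of $\sn_a(w)$ and $\cs_a(w)$.
\end{proof}

By periodicity, \eqref{eq:wheel} is a finite linear system. Its coefficients are holomorphic on $\mathcal U$, including at $t=0$. We call its solutions \emph{admissible}. By \eqref{eq:gsym}, the map $O(\bm y)\mapsto(-1)^MO(-\bm y)$ acts on them as the involution
\[
C_\al(\bm n)\longmapsto(-1)^{M+\#\al}\,C_\al(-\bm n).
\]
This defines \emph{even} and \emph{odd} tensors. The tensor $\sgn$ is admissible and even.

Let $t=0$. The equations with even $k$ say that $C_\al(\bm n)=0$ when two $n_j$ coincide. So $C$ is determined by the functional $\chi(S_{\alpha_1}\cdots S_{\alpha_N})=C_\al(\bm\rho)$ on words in four letters. Shift invariance says that $\chi$ is cyclic. The equations with odd $k$ say that $\chi$ respects Sklyanin's relations
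\begin{equation}\label{eq:skl}
\cs_a\,[S_a,S_0]=\I\lambda_a\sn_a\,(S_bS_c+S_cS_b),\qquad \sn_a\,(S_aS_0+S_0S_a)=\I\,\cs_a\,[S_b,S_c],
\end{equation}
with $\sn_a,\cs_a$ evaluated at $\eta/2$. Thus admissible tensors at $t=0$ are the traces of degree $N$ on the Sklyanin algebra. The involution reverses words and sends $S_a\mapsto-S_a$.

The next proof passes to the classical limit of such a trace, an idea used in \cite{BJMST}.

\begin{lem}\label{lem:odd}
Let $(t,\eta)$ be generic. If $C$ is admissible and odd, and $O_C$ commutes with $\gX$ and $\gZ$, then $C=0$.
\end{lem}
\begin{proof}
These are linear conditions with holomorphic coefficients, so it suffices to find one point of $\mathcal U$ where they force $C=0$. Suppose that there are nonzero solutions at $t=0$ for a sequence of nonzero $\eta\to0$. Normalise them and pass to a limit $\chi\neq0$. By \eqref{eq:skl}, $\chi$ is a functional on commutative polynomials.

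Symmetry under $\gX$ and $\gZ$ confines $\chi$ to monomials in which the exponents of $S_1,S_2,S_3$ have equal parity. Since $\chi$ is odd, these exponents are odd.

Before the limit, the functionals kill $[h,S_0]$ for each word $h$ of length $N-1$. Dividing by $\eta$ and using \eqref{eq:skl} gives $\chi(\partial h)=0$, where $\partial$ is the derivation with $\partial S_0=0$ and $\partial S_a=\lambda_aS_bS_c$. For a polynomial $h$ in $S_0$ and the $S_a^2$ we have
\[
\partial h=2\,S_1S_2S_3\sum_a\lambda_a\,\frac{\partial h}{\partial(S_a^2)} .
\]
A nonzero constant vector field acts surjectively on polynomials. Hence $\chi$ also kills all monomials with three odd exponents, a contradiction.
\end{proof}

\subsection{Commutativity}
Fix a centred $\bm y$, and define $\Q\in\FF\otimes\operatorname{End}\HH$ by
\[
\Q(u)\,e_0^\top=\sum_{\bm n\in\Z^N,\,|\bm n|=0}\sgn(\bm n)\bigotimes_jt^{n_j^2/4}\,\E^{\pi\I n_jx_j}\,\phi(u+w_j+n_j\eta)\,e_{n_j}^\top .
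\]
At $\bm y^\star$ this is \eqref{eq:Q} times a constant invertible operator on $\HH$ on the right, which cancels in $\widetilde\Q$.

\begin{thm}\label{thm:comm}
Let $(t,\eta)$ be generic and $T_0\not\equiv0$. Then $\Q_0(u_0)$ is invertible for generic $u_0$, and all operators $\widetilde\Q_i(u)=\Q_i(u)\,\Q_0(u_0)^{-1}$ commute. The algebra they generate contains an invertible $\mathsf K$ with $\mathsf K\Wr[\widetilde\Q]=T_0$. For each $v\in\C$ there is an even admissible tensor $C^v$, independent of $\bm y$, such that
\[
\W_v(u)\coloneqq\mathsf K\;\widetilde\Q(u+v)\wedge\widetilde\Q(u-v)=T_{C^v}(u).
\]
\end{thm}
\begin{proof}
\emph{Step 1: centre of mass.} For $Q\in\FF$ set
\[
\langle Q\rangle(z,u)=\sum_{m\in\Z}q^{m^2/4}\,\E^{\pi\I mNz}\,Q(u+m\eta)\,e_m^\top .
\]
By Fourier expansion in $z$, these are exactly the entire functions $A(z,u)$ with
\begin{align*}
A(z+1/N,u)&=A\,\sigma^3,&A(z+\tau,u+\eta)&=\E^{-\pi\I N(z+\tau/2)}A\,\sigma^1,\\
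A(z,u+1)&=\sigma^3A,&A(z+\eta,u+\omega)&=\E^{-\pi\I N(u+\omega/2)}\,\sigma^1A .
\end{align*}
The definitions give $\D(\bm y+(z,u))=\langle\Q\rangle(z,u)$. By \eqref{eq:com}, $\Dcl(\bm y+(z,u))$ has the multipliers of $\det A$.

In the rest of this proof, bars and traces act on the first factor of $\C^2\otimes\HH$. The function $\overline{\D^\vee}(\bm y+(z,u))$ then has the multipliers of $A$, and it is entire by Proposition~\ref{prp:inv}. So it equals $-q^{-1/8}\langle\Q^\vee\rangle(z,u)$ for some $\Q^\vee\in\FF\otimes\operatorname{End}\HH$. For now define $\W_v(u)=\Q(u+v)\wedge\Q^\vee(u-v)$.

\emph{Step 2: exchange relation.} For $y'=(z',v)$ consider $\tr\bigl[\D(\bm y+y')\,\D^\vee(\bm y-y')\bigr]$ as a function of arbitrary $\bm y$. The partial trace is twice the average over conjugation by $1,\gX,\gZ,\gX\gZ$. By \eqref{eq:inG} and Proposition~\ref{prp:inv}, this function is therefore an alternating element of $\mathcal G^{\otimes N}$ that obeys the wheel condition. By Step~1 it transforms like $\Dcl$. So it equals $O_{C(y')}$ for an admissible tensor $C(y')$.

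Both $\D$ and $\Dcl$ change by $(-1)^M$ under $\bm y\mapsto-\bm y$, so the involution sends $C(y')$ to $C(-y')$. By Lemma~\ref{lem:odd}, $C(y')=C(-y')$, and this tensor is even.

For vectors $\xi,\xi'$ we have $\tr\bigl(\xi e_m^\top\,\overline{\xi'e_{m'}^\top}\bigr)=(\xi\wedge\xi')(e_m\wedge e_{m'})$. Inserting the series of Step~1 and comparing with \eqref{eq:com} gives
\begin{equation}\label{eq:Cy}
T_{C(y')}(u)=\sum_{n\in\Z}(-1)^nq^{n(n+1)/2}\,\E^{\pi\I N(2n+1)z'}\,\W_{v+(n+1/2)\eta}(u).
\end{equation}
Taking a Fourier coefficient in $z'$ shows that $\W_v=T_{C^v}$ with $C^v$ even and admissible.

Since \eqref{eq:Cy} is even in $y'$, we have $\W_{-v}=-\W_v$. This reads $R_{01}=R_{10}$, where
\[
R_{ij}=\Q_i(u)\,\Q^\vee_j(u')-\Q_j(u')\,\Q^\vee_i(u).
\]
Shifting $u$ by $1$ gives $R_{01}=-R_{10}$, so both vanish. Shifting $u$ by $\omega$ then gives $R_{00}=R_{11}=0$. Hence, for all linear functionals $\ell,\ell'$ on $\FF$,
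\begin{equation}\label{eq:exch}
\Q_\ell\,\Q^\vee_{\ell'}=\Q_{\ell'}\,\Q^\vee_\ell .
\end{equation}

\emph{Step 3: invertibility.} Choose $(z,u)$ with $\Dcl(\bm y+(z,u))\neq0$. At this point write $\langle\Q\rangle=A=\sum_\alpha\sigma^\alpha\otimes A_\alpha$ and $\langle\Q^\vee\rangle=B=\sum_\alpha\sigma^\alpha\otimes B_\alpha$. Then $A\bar B$ is a nonzero scalar. By \eqref{eq:exch}, $A_\alpha B_\beta$ is symmetric in $\alpha,\beta$, so $\bar AB=A\bar B$. Hence $\bar BA$ and $B\bar A$ are scalars too.

The $\sigma^a$-components of the last two products are $\pm F_{0a}-\I F_{bc}$, where $F_{\alpha\beta}=B_\alpha A_\beta-B_\beta A_\alpha$. So $F=0$. Thus $A_\alpha B_\beta A_\gamma B_\delta$ is totally symmetric, and the $A_\alpha B_\beta$ commute. Each of their joint eigenvalues is a symmetric $4\times4$ matrix, which is nonzero because $A\bar B$ is a nonzero scalar. It follows that $(\sum_\alpha\xi_\alpha A_\alpha)(\sum_\beta\xi_\beta B_\beta)$ is invertible for generic $\xi\in\C^4$. So there is a functional $*$ for which $\Q_*$ and $\Q^\vee_*$ are invertible.

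\emph{Step 4: conclusion.} Put $\widetilde\Q_\ell=\Q_\ell\,\Q_*^{-1}$ and $\mathsf K=\Q_*\Q^\vee_*$. By \eqref{eq:exch}, $\widetilde\Q_\ell\,\widetilde\Q_{\ell'}\,\mathsf K=\Q_\ell\,\Q^\vee_{\ell'}$, which is symmetric in $\ell,\ell'$. So the $\widetilde\Q_\ell$ commute. Since $C(0)=2\sgn$, equation \eqref{eq:Cy} at $y'=0$ reads $\Wr[\widetilde\Q]\,\mathsf K=T_0$. In particular $\mathsf K$ lies in the algebra generated by the $\widetilde\Q_\ell$.

Each joint eigenvalue of $\widetilde\Q$ is a nonzero element of $\FF$, and by \eqref{eq:F} neither of its components vanishes identically. So $\Q_0(u_0)$ is invertible for generic $u_0$. Using it in place of $\Q_*$ only multiplies $\widetilde\Q$ by an invertible element of the algebra, which we absorb in $\mathsf K$.
\end{proof}

In particular, every joint eigenvalue of the $\W_v(u)$ has the form
\begin{equation}\label{eq:eig}
Q(u+v)\wedge Q(u-v),\qquad Q\in\FF,\quad\Wr[Q]=T_0 .
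\end{equation}

\section{Freezing}\label{sec:freeze}

From now on $\bm y=\bm y^\star$, and $T_C$ means \eqref{eq:frozen}. The transfer matrix \eqref{eq:T} is $T=\W_\eta$.

\subsection{Regularity at the XXX point}
Formula \eqref{eq:T} involves inverses, so we first have to show that its limits exist.

\begin{lem}\label{lem:mero}
The tensors $C^\eta$ and $C^{\eta/2}$ are meromorphic on $\mathcal U$. Their components at $\bm n=\bm\rho$ depend on $t$ only through $q=t^N$.
\end{lem}
\begin{proof}
The coefficients of \eqref{eq:inG} in the basis $g_{\alpha,l}$ are holomorphic in $(t^{1/8},\eta,y')$, up to a fixed power of $t$. The functional $\Res$ is rational in the coefficients of the $\kappa_l$ and independent of $y'$. So $C(y')$ and its Fourier coefficients are meromorphic in $(t^{1/8},\eta)$.

Under $\tau\mapsto\tau+1$, each $\Phi_k$ is multiplied on the right by $\operatorname{diag}(1,\I)$. Under $\tau\mapsto\tau+4/N$ it is multiplied by a constant. In both cases $O_{C(y')}(\bm y)/\Dcl(\bm y-y')$ is unchanged.

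In the first case all $g_{\alpha,l}$ acquire the same factor, so $C(y')$ is single valued in $t$. In the second case the factor depends only on $l$. Then $\Dcl$ and $\bigotimes_jg_{\alpha_j,\rho_j}$ acquire the same factor, so the components at $\bm\rho$ are unchanged. As $\E^{8\pi\I/N}$ is a primitive $N$th root of unity, these components are functions of $q$.
\end{proof}

Introduce the rescaled quantities
\[
\widehat C_\al=\eta^{-\#\al}\,C_\al,\qquad \widehat T_C(s)=\eta^{-N}T_C(\eta s).
\]
In terms of $\widehat C$, the system \eqref{eq:wheel} has $\sn_a$ replaced by $\eta\,\sn_a$ in the first line and by $\sn_a/\eta$ in the second. This system and the map $\widehat C\mapsto\widehat T_C$ are holomorphic at $\eta=0$. Admissibility at $\eta=0$ will always refer to this rescaled system.

\begin{lem}\label{lem:corner}
Let $\widehat C\neq0$ be even and admissible at the \textsc{xxx} point. Then $\widehat C$ is $SO(3)$-invariant, and $\widehat T_C(s)$ acts on all vectors $\xi^{\otimes N}$ by a nonzero polynomial in $s$.
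\end{lem}
\begin{proof}
The relations \eqref{eq:skl} become $[S_a,S_0]=0$ and $[S_b,S_c]=-\I S_0S_a$. Setting $S_0=1$, we view the rescaled $\chi$ as a functional on the filtered piece $U_{\leqslant N}$ of $U(\mathfrak{sl}_2)$. By cyclicity it kills $[\mathfrak{sl}_2,U_{\leqslant N-1}]$, so it is invariant on $U_{\leqslant N-1}$.

Symmetrisation identifies $U_{\leqslant N}$ with $\bigoplus_{k\leqslant N}\operatorname{Sym}^k\mathfrak{sl}_2$, on which the involution acts by $(-1)^k$. As $N$ is odd and $\chi$ is even, $\chi$ kills the top summand. So $\chi$ is invariant.

Therefore $\widehat T_C(s)$ is a scalar on the multiplet of spin $N/2$. This scalar is its diagonal entry on $e_0^{\otimes N}$, namely $\chi\bigl((s+S_3)^N\bigr)$. It is not the zero polynomial, since an invariant functional on $\operatorname{Sym}^k\mathfrak{sl}_2$ is determined by its value on $S_3^k$.
\end{proof}

\begin{prp}\label{prp:reg}
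The tensors $\widehat C^\eta$ and $q^{-1}(\widehat C^{\eta/2}-\sgn)$ are holomorphic near the \textsc{xxx} point.
\end{prp}
\begin{proof}
Write $\operatorname{spr}$ for the spectral radius. Lemma~\ref{lem:corner} and compactness of the unit sphere give a neighbourhood of the \textsc{xxx} point on which all even admissible tensors obey
\begin{equation}\label{eq:bound1}
\|\widehat C\|\leqslant\mathrm{const}\cdot\max_{|s|\leqslant1}\operatorname{spr}\widehat T_C(s).
\end{equation}
So it suffices to bound the eigenvalues \eqref{eq:eig}.

The components of the elements of $\FF$ span a finite-dimensional space. Choose a basis $h_i(u)=u^{k_i}(1+O(u))$ of it with distinct $k_i$. Then $\eta^{-k_i}h_i(\eta s)\to s^{k_i}$ as $\eta\to0$. For $Q\in\FF$, expand $Q_0(\eta s)$ and $Q_1(\eta s)$ in this rescaled basis, and let $\Omega$ be the exterior product of the two coefficient vectors.

Now $\Wr[Q](\eta s)$ is linear in $\Omega$, with coefficients holomorphic at the \textsc{xxx} point. At that point, for decomposable $\Omega\neq0$, it is the discrete Wronskian of two linearly independent polynomials, and so is nonzero. Decomposable $\Omega$ of norm one form a compact set. Hence, near the \textsc{xxx} point,
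\begin{equation}\label{eq:bound2}
\|\Omega\|\leqslant\mathrm{const}\cdot\max_{|s|\leqslant1}\bigl|\Wr[Q](\eta s)\bigr| .
\end{equation}

Since $T_0(\eta s)=O(\eta^N)$, the solutions in \eqref{eq:eig} have $\Omega=O(\eta^N)$. So the eigenvalues of $\W_\eta(\eta s)$ and of $q^{-1}(\W_{\eta/2}-T_0)(\eta s)$ are $O(\eta^N)$. By \eqref{eq:bound1} the two tensors are bounded at generic points near the \textsc{xxx} point. They are meromorphic by Lemma~\ref{lem:mero}, hence holomorphic there.
\end{proof}

Thus $\widehat T(s)=\eta^{-N}T(\eta s)$ is holomorphic near the \textsc{xxx} point. It restricts to a meromorphic function on each of the axes $t=0$ and $\eta=0$, and identities on these axes are meant in that sense.

\subsection{Short-range limit}
The eight-vertex transfer matrix is
\begin{equation}\label{eq:8v}
T_{\mathrm{8v}}(u)=\tr_0\LL_{0N}(u)\cdots\LL_{01}(u),\qquad
\LL(u)=\sum_{\alpha=0}^3f_\alpha(u)\,\ell_\alpha\otimes\sigma^\alpha,\qquad
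\ell_\alpha=\frac{\theta(\eta)\,\sigma^\alpha}{2f_\alpha(\eta/2)} .
\end{equation}
It corresponds to the functional $\chi_{\mathrm{8v}}(S_{\alpha_1}\cdots S_{\alpha_N})=\tr\ell_{\alpha_N}\cdots\ell_{\alpha_1}$.

\begin{thm}\label{thm:short}
At $t=0$ the tensor $C^\eta$ is given by $\chi_{\mathrm{8v}}$. In particular $T|_{t=0}=T_{\mathrm{8v}}$.
\end{thm}
\begin{proof}
The linear relation between three vectors in $\C^2$, applied to the commuting $\widetilde\Q$, gives
\[
T(u)\,\mathcal Q(u)=\W_{\eta/2}(u+\tfrac\eta2)\,\mathcal Q(u-\eta)+\W_{\eta/2}(u-\tfrac\eta2)\,\mathcal Q(u+\eta).
\]
Let $t\to0$ with $\eta$ small. Then $\mathcal Q(u)\,e_0^{\otimes N}\to\phi(u)^{\otimes N}$, and $\W_{\eta/2}\to\theta^N$ by Proposition~\ref{prp:reg}. So at $t=0$,
\begin{equation}\label{eq:TQ}
T(u)\,\phi(u)^{\otimes N}=\theta(u+\tfrac\eta2)^N\phi(u-\eta)^{\otimes N}+\theta(u-\tfrac\eta2)^N\phi(u+\eta)^{\otimes N}.
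\end{equation}
By Lemma~\ref{lem:8v}, $T_{\mathrm{8v}}$ also comes from an even admissible tensor and also satisfies \eqref{eq:TQ}. The difference $C$ of the two tensors therefore has $\widehat T_C(s)\,\phi(\eta s)^{\otimes N}=0$. If $C$ were nonzero for a sequence $\eta\to0$, a limit of $\widehat C/\|\widehat C\|$ would contradict Lemma~\ref{lem:corner} with $\xi=\phi(0)$.
\end{proof}

\subsection{The spectrum}
Wronskian forms of the Bethe equations go back to \cite{PS}. For the nearest-neighbour \textsc{xyz} chain see \cite{BM,NT,JLMT}.

\begin{thm}\label{thm:spec}
For generic $(t,\eta)$, the equation $\Wr[Q]=T_0$ has exactly $2^{N-1}$ pairs of solutions $\pm Q\in\FF$. The $T(u)$ are simultaneously diagonalisable, with simple joint spectrum on $\HH$. The map $\pm Q\mapsto Q(u+\eta)\wedge Q(u-\eta)$ is a bijection onto this spectrum.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:short}, at the \textsc{xxx} point $\widehat T(s)$ is the homogeneous \textsc{xxx} transfer matrix. The latter is diagonalisable with simple joint spectrum on the space of highest-weight vectors \cite{MTV}. So there is a fixed linear combination $Y$ of values $\widehat T(s_i)$ whose eigenspaces at the \textsc{xxx} point are single $SU(2)$ multiplets.

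Next put $Y'=\eta^{-2}\bigl(T(\tfrac12)-2^{-N}\tr T(\tfrac12)\bigr)$. Terms with $\#\al=1$ are absent by the symmetry under $\gX$ and $\gZ$. So $Y'$ is holomorphic near the \textsc{xxx} point, where it equals
\[
\tfrac12\,\theta(\tfrac12)^{N-2}\sum_{i<j}\sum_af_a(\tfrac12)^2\,\sigma^a_i\sigma^a_j .
\]
Here $f_1(\tfrac12)^2\neq f_2(\tfrac12)^2$. On the intersection of a multiplet with $\HH$, in the $S^z$-basis, this operator is a real symmetric tridiagonal matrix with nonzero off-diagonal entries. It therefore has simple spectrum there. Hence some combination of $Y$ and $Y'$ has simple spectrum on $\HH$ at the \textsc{xxx} point. The same then holds nearby, and for generic $(t,\eta)$.

By \eqref{eq:eig} we obtain $2^{N-1}$ distinct pairs of solutions. Both sides of $\Wr[Q]=T_0$ lie in the $N$-dimensional space of entire functions with the multipliers of $\theta^N$. So we have $N$ quadratic equations in $N$ unknowns.

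By \eqref{eq:F} the two components of a nonzero $Q$ are linearly independent. Thus \eqref{eq:bound2} shows that $\Wr[Q]=0$ forces $Q=0$ near the \textsc{xxx} point when $\eta\neq0$, and hence generically. By B\'ezout's theorem there are at most $2^N$ solutions, so we have found all of them.
\end{proof}

\begin{rmk}
If one keeps only the term $n=0$ of $\Wr$, the equation takes the form familiar from inhomogeneous \textsc{xyz} chains, with inhomogeneities at the zeros of $T_0$. The terms with $n\geqslant1$ carry factors $t^{Nn(n+1)/2}$ and are the wrapping corrections to that description.
\end{rmk}

\subsection{Local charges}
At $t=0$ we have $T(\eta/2)=\theta(\eta)^N\,U$, where $U$ is the lattice translation. So the charges
\[
H_m=(\eta\,\partial_u)^{m-1}\bigl(\eta\,T^{-1}\partial_uT\bigr)\big|_{u=\eta/2},\qquad m\geqslant1,
\]
are holomorphic near the \textsc{xxx} point. They commute with all $T(u)$, and Theorem~\ref{thm:spec} gives their eigenvalues. By \S\ref{app:8v}, $H_1|_{t=0}=H_{\textsc{xyz}}$.

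Say that a family of operators indexed by $N$ has a \emph{density of range $r$} if it is the sum of the translates of one $N$-independent operator on $r$ consecutive sites.

\begin{thm}\label{thm:local}
\textup{(a)} Modulo $t^N$,
\[
T(u)=\sum\tr_0\,\LL_{I_p}(u)\cdots\LL_{I_1}(u),
\]
summed over all ways of cutting the ring into consecutive intervals $I_1,\dots,I_p$. Here $\LL_I=O(t^{|I|-1})$ is a power series in $t$ acting on the auxiliary space and on $I$. Up to translation it depends only on $|I|$, and $\LL_{\{j\}}=\LL_{0j}$.

\textup{(b)} For $m+2k+1<N$, the coefficient of $t^k$ in $H_m$ has a density of range $m+2k+1$.
\end{thm}
\begin{proof}
(a) Read \eqref{eq:frozen} as follows. A particle starts at each site $j$ and hops by $m_j$, at the cost $t^{m_j^2/2}$. Then $C=C^\eta$ is evaluated at the new positions.

For even $k$, the terms with $n=n'$ in \eqref{eq:wheel} are $C_{a0}(n,n)$ and $-\I\,C_{bc}(n,n)$. So these equations, with antisymmetry, rewrite any component with two particles on one site. In the new components those two particles have hopped over $l\geqslant1$ bonds in opposite directions, at the cost $t^{l^2}$. The coefficients do not depend on $t$, $N$ or the site, and after rescaling they are regular at $\eta=0$.

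Apply this rule in rounds. In each round, on every multiply occupied site, use it for the two particles with the smallest total displacements. Each round raises the order in $t$. Modulo $t^N$ we get a finite sum over histories that end with one particle per site. There $C$ is a sign times a value of $\chi$, and $\chi=\chi_{\mathrm{8v}}+O(t^N)$ by Lemma~\ref{lem:mero} and Theorem~\ref{thm:short}.

In such a history the net flux is the same through every bond. It is zero, because the total displacement is zero. So a bond that is crossed is crossed at least twice. Each crossing costs at least $t^{1/2}$, so a history of order $t^k$ crosses at most $k<N$ bonds.

Cut the ring at the uncrossed bonds. The history splits into independent histories on the resulting intervals, and its weight, its sign and its product of matrices $\ell_\alpha$ factorise. Define $\LL_I$ as the sum over the histories that stay in $I$ and cross all its bonds.

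(b) Put $u=\eta\,(\tfrac12+\epsilon)$, so that $\LL_{0j}/\theta(\eta)=P_{0j}+O(\epsilon)$. Call the $O(\epsilon)$ terms and the $\LL_I$ with $|I|\geqslant2$ \emph{defects}, and give each its own formal variable. Defects of total order $\epsilon^mt^k$ cover at most $m+2k<N$ sites.

Start the trace at an uncovered site, factor the permutations $P_{0j}$ out of each defect, and move all permutations to the left. A term of $\theta(\eta)^{-N}U^{-1}T$ then becomes an ordered product with one factor per defect, acting on its sites and on the preceding site.

Suppose that the nonzero variables belong to two groups of defects with disjoint supports. Then $\theta(\eta)^{-N}U^{-1}T$ is a product of two commuting factors, and its logarithm is a sum. So only connected sets of defects contribute to the logarithm. At order $\epsilon^mt^k$ such a set is supported on at most $m+2k+1$ consecutive sites, and its contribution does not depend on $N$.
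\end{proof}

For example, the first correction to Baxter's transfer matrix comes from
\[
\LL_{\{j,j+1\}}(u)=-t\;\LL_{0j}(u+\eta)\,\LL_{0,j+1}(u-\eta).
\]

\section{Hybrid dynamics and the Inozemtsev chain}\label{sec:hybrid}

\subsection{Isotropic limit}
We show that at $\eta=0$ the transfer matrix is conserved by the hybrid Calogero--Moser dynamics of \cite{LRS}. We then evaluate at the equilibrium, as in \cite{Cha,KL3}.

\begin{thm}\label{thm:iso}
At $\eta=0$ the operators $\widehat T(s)$ are $SU(2)$-invariant and commute with $H_{\mathrm{Ino}}$. For small $t$ the algebra they generate contains $H_{\mathrm{Ino}}$.
\end{thm}
\begin{proof}
It suffices to take $t\neq0$ small. At $\eta=0$ the rescaled system \eqref{eq:wheel} reads
\begin{equation}\label{eq:wheel0}
\sum_{n+n'=k}t^{(n'-n)^2/4}\,\widehat C_{a0}=0,\qquad
\sum_{n+n'=k}t^{(n'-n)^2/4}\Bigl(\frac{n'-n}2\,\widehat C_{a0}-\I\,\widehat C_{bc}\Bigr)=0 .
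\end{equation}
It is $SO(3)$-equivariant. By Lemma~\ref{lem:corner} it has no nonzero even solution in a nontrivial isotypic component at $t=0$, and hence none for small $t$. So $\widehat C=\widehat C^\eta$ is invariant.

\emph{Step 1: position space.} Define
\[
F_\al(\bm z)=\sum_{|\bm n|=0}\widehat C_\al(\bm n)\prod_jt^{n_j^2/2}\,\E^{n_jz_j},\qquad
\vartheta(z)=\sum_{k\in\Z+1/2}(-1)^{k-1/2}q^{k^2/2}\,\E^{kz},
\]
and let $\Delta$ be the first sum with $\sgn$ in place of $\widehat C_\al$. By the elliptic Vandermonde identity, $\Delta$ is a nonzero constant times $\prod_{i<j}\vartheta(z_i-z_j)$.

As in \eqref{eq:com}, $\vartheta(|\bm z|)\,F_\al$ is the unrestricted sum $\sum_{\bm n}\widehat C_\al(\bm n)\prod_j(-1)^{n_j}t^{\nu_j^2/2}\E^{\nu_jz_j}$, whose multipliers do not depend on the tensor. So $G_\al=F_\al/\Delta$ is elliptic in each $z_j$, with at most simple poles where $z_i=z_j$ modulo periods. It is symmetric in the pairs $(\alpha_j,z_j)$ and invariant under a common translation of the $z_j$.

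On $z_1=z_2$, equations \eqref{eq:wheel0} say that $F_{a0}=0$ and $\frac12(\partial_2-\partial_1)F_{a0}=\I F_{bc}$. So if $\alpha_j=0$ then $G_\al$ has no pole in $z_j$, and does not depend on it. Moreover, $G_{bc}$ has residue $\I\,G_{a0}$ at $z_1=z_2$.

For a set $I$ of sites let $G_I=\sum G_\al\prod_j\sigma_j^{\alpha_j}$, summed over $\al$ with support $I$. Put $\zeta=\vartheta'/\vartheta$ and $V=-\zeta'$, and write $V_{ji}=V(z_j-z_i)$ and so on. Let $J_i^a=\frac12\operatorname{ad}\sigma^a_i$, with repeated $a$ summed. For $j\notin I$, the residue of $G_{I\cup j}$ at $z_j=z_i$ is $-[P_{ij},G_I]=-\sigma_j^aJ^a_iG_I$. Therefore
\begin{equation}\label{eq:ward}
G_{I\cup j}=\sigma^a_j\Bigl(K_a-\sum_{k\in I}\zeta_{jk}\,J^a_kG_I\Bigr),\qquad
\partial_jG_{I\cup j}=\sum_{i\in I}V_{ji}\,[P_{ij},G_I],
\end{equation}
with $K_a$ independent of $z_j$. These are the Ward identities of $\mathfrak{sl}_2$ currents at level zero.

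\emph{Step 2: the transfer matrix.} Let $z_j^\star=-2\pi\I\rho_j\tau$. By \eqref{eq:frozen}, $\widehat T(s)$ is a constant times
\[
\sum_IG_I\prod_{j\notin I}(s-\rho_j+\partial_j)\,\Delta\qquad\text{at }\bm z=\bm z^\star .
\]
Since $\log\Delta$ is a sum of two-body terms, this expression equals $\Delta$ times
\[
\mathsf T=\sum_IG_I\,E_{I^c},\qquad
E_A=\sum_{\substack{\text{partial}\\ \text{matchings of }A}}\ \prod_{\text{pairs}}V_{ij}\prod_{\text{unmatched}}p_k,
\]
with $p_k=s-\rho_k+\partial_k\log\Delta$. At $\bm z^\star$ the numbers $p_k-s$ sum to zero, and they are equal by cyclic symmetry. So $p_k=s$ there.

Now treat $\bm z$ and $\bm p$ as independent, and let a dot denote the Calogero--Moser flow $\dot z_j=p_j$, $\dot p_j=\sum_{i\neq j}V'_{ji}$. We claim that
\begin{equation}\label{eq:hybrid}
\dot{\mathsf T}=[\mathsf H,\mathsf T],\qquad \mathsf H=\sum_{i<j}V_{ij}P_{ij}.
\end{equation}
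At $\bm z^\star$ with all $p_k=s$ the forces vanish and the flow is a common translation, so $\dot{\mathsf T}=0$. The triple product formula gives $V(z)=\sum_{n\in\Z}q^n\E^z/(1-q^n\E^z)^2$, so $\mathsf H=t\,H_{\mathrm{Ino}}$ at $\bm z^\star$. Hence \eqref{eq:hybrid} implies $[H_{\mathrm{Ino}},\widehat T(s)]=0$.

\emph{Step 3: proof of \eqref{eq:hybrid}.} The function $E_A$ is a classical integral of the Calogero--Moser system formed by the particles in $A$ alone \cite{Woj}. So only external forces contribute to its derivative:
\[
\dot E_A=\sum_{j\in A,\,i\notin A}V'_{ji}\,E_{A\setminus j}.
\]
We also have $E_{A\cup i}=p_iE_A+\sum_{j\in A}V_{ij}E_{A\setminus j}$.

For $i\in I$ and $j\notin I$ put $B_i=\frac12\tr_j[P_{ij},G_{I\cup j}]$. Since $[P_{ij},\sigma_i^a\sigma_j^b]=\I\epsilon_{abc}(\sigma^c_j-\sigma^c_i)$, the commutator $[P_{ij},G_{I\cup j}]$ is $B_i$ plus the same term with $i$ and $j$ exchanged. Together with the second identity in \eqref{eq:ward}, these formulas give
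\[
[\mathsf H,\mathsf T]-\dot{\mathsf T}=\sum_I\sum_{j\notin I}\Xi_{I,j}\,E_{I^c\setminus j},\qquad
\Xi_{I,j}=\sum_{i\in I}\bigl(V_{ji}\,(B_i+\partial_iG_I)-V'_{ji}\,G_I\bigr).
\]

It remains to show that $\Xi_{I,j}=0$, which is a form of the Sugawara relation. By \eqref{eq:ward},
\[
B_i=J_i^aK_a-\sum_{k\in I}\zeta_{jk}\,J^a_iJ^a_kG_I,\qquad J_i^aJ_i^a\,G_I=2\,G_I .
\]
By the symmetry of $G_\al$, the function $B_i$ is odd under $z_i\leftrightarrow z_j$. Hence
\[
B_i=-\frac{2\,G_I}{z_j-z_i}-\partial_iG_I+O(z_j-z_i).
\]
As $V(z)=z^{-2}+O(1)$, it follows that $\Xi_{I,j}$ has at most simple poles in $z_j$. On the other hand $\Xi_{I,j}=\partial_j\Psi$, where
\[
\Psi=\tfrac12\sum_{i,k\in I}\zeta_{ji}\,\zeta_{jk}\,J^a_iJ^a_kG_I-\sum_{i\in I}\zeta_{ji}\,(J_i^aK_a+\partial_iG_I)-\sum_{i\in I}V_{ji}\,G_I .
\]
So $\Psi$ has no poles in $z_j$.

Invariance under rotations and translations gives $\sum_iJ_i^aG_I=0$ and $\sum_i\partial_iG_I=0$. It also gives
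\[
\sum_iJ_i^aK_a=\sum_iB_i=-\tfrac12\tr_j\bigl(\sigma_j^aJ^a_jG_{I\cup j}\bigr)=0 .
\]
Shifting $z_j$ by a period adds the same constant to all $\zeta_{ji}$, so these three identities make $\Psi$ elliptic in $z_j$. Thus $\Psi$ is constant in $z_j$, and $\Xi_{I,j}=0$.

\emph{Step 4: the algebra.} For $\eta=0$ and small $t$, the eigenspaces of the operator $Y$ from the proof of Theorem~\ref{thm:spec} are still single multiplets. So every $SU(2)$-invariant operator commuting with $Y$ is a polynomial in $Y$. This applies to $H_{\mathrm{Ino}}$.
\end{proof}

\subsection{The hamiltonian}

\begin{thm}\label{thm:main}
There is an operator $H(t,\eta)$, meromorphic on $\mathcal U$ and holomorphic near the \textsc{xxx} point, that commutes with $U$, $\gX$, $\gZ$ and all $T(u)$, and has the following properties.
\begin{enumerate}
\item $H(0,\eta)=H_{\textsc{xyz}}$.
\item $H(t,0)=H_{\mathrm{Ino}}$.
\item For $2k+2<N$, the coefficient of $t^k$ in $H$ has a density of range $2k+2$.
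\item For small $t>0$ and small imaginary $\eta$, $H$ is diagonalisable with real spectrum.
\end{enumerate}
\end{thm}
\begin{proof}
Put $H_0=N$. We claim that there are numbers $a_{mk}$, independent of $N$, such that
\[
H^{(K)}=\sum_{k=0}^Kt^k\sum_{m=0}^{2k+1}a_{mk}\,H_m\qquad\text{obeys}\qquad H^{(K)}\big|_{\eta=0}=H_{\mathrm{Ino}}+O(t^{K+1})
\]
whenever $2K+2<N$. Start with $H^{(0)}=H_1$.

Given $H^{(K-1)}$, write $H_{\mathrm{Ino}}-H^{(K-1)}|_{\eta=0}=t^KR+O(t^{K+1})$. By Theorem~\ref{thm:local} and \eqref{eq:two}, $R$ has a density of range $2K+2$. By Theorem~\ref{thm:iso} it is $SU(2)$-invariant and commutes with $H_{\textsc{xxx}}$. Lemma~\ref{lem:charges}, applied to one large $N$, gives $R=\sum_{m\leqslant2K+1}a_{mK}H_m|_{t=\eta=0}$. Comparing Pauli strings turns this into an identity between densities up to translation, so it holds for all odd $N>2K+2$. This proves the claim.

At $\eta=0$, the operator $t^{-M}(H_{\mathrm{Ino}}-H^{(M-1)})$ is holomorphic at $t=0$, is $SU(2)$-invariant, and commutes with $Y$. By Step~4 above it equals $\sum_ib_i(t)\,Y^i$, with $i$ less than the number of multiplets. These powers of $Y$ are linearly independent at $t=0$. So the $b_i$ are holomorphic there, and meromorphic for $|t|<1$. For general $\eta$ set
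\[
H'=H^{(M-1)}+t^M\sum_ib_i(t)\,Y^i .
\]
This operator has the stated symmetries and satisfies (1)--(3).

For (4), let $\Theta$ be complex conjugation composed with the reflection of the chain. Take $t>0$ and $\eta$ imaginary. Substituting $m_j\mapsto-m_{N+1-j}$ in \eqref{eq:Q} gives $\Theta\,\mathcal Q(u)\,\Theta=\mathcal Q(u^*)$ and $T_0(u)^*=T_0(u^*)$. By \eqref{eq:T}, $\Theta\,T(u)\,\Theta=T(u^*)$. So $\Theta$ permutes the joint eigenspaces of $T$.

By the proof of Theorem~\ref{thm:spec}, for $\eta\neq0$ these eigenspaces converge as we approach the \textsc{xxx} point. Their limits are the joint eigenspaces of $Y'$ and of $\I^N\widehat T(s)$ for imaginary $s$. At the \textsc{xxx} point these operators are hermitian and commute with $\Theta$, so $\Theta$ fixes each limit. By continuity it fixes each joint eigenspace nearby. Therefore
\[
H(t,\eta)=\tfrac12\bigl(H'(t,\eta)+\Theta\,H'(t^*,-\eta^*)\,\Theta\bigr)
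\]
satisfies (4). Its second term is also holomorphic near the \textsc{xxx} point and has properties (1)--(3). It commutes with $T(u)$ for $t>0$ and imaginary $\eta$, and hence everywhere.
\end{proof}

\section{Discussion}\label{sec:disc}

We have shown that, at odd length, the \textsc{xyz} and Inozemtsev chains are two edges of one integrable family, with an explicit transfer matrix and complete Bethe equations. The family is controlled by the linear system \eqref{eq:wheel}. This system becomes the Sklyanin algebra at $t=0$ and the $\mathfrak{sl}_2$ current algebra at $\eta=0$.

Several questions remain open.
\begin{itemize}
\item The local densities of Theorem~\ref{thm:local} do not depend on $N$, but our exact construction uses that $N$ is odd, already in \eqref{eq:inG}. Even $N$ needs another $Q$-operator.
\item Locality is proved order by order in $t$. We have no bounds uniform in $N$, and no closed formula for $H$.
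\item We expect the limit $\omega\to\I\infty$ to be conjugate to the $q$-deformed Inozemtsev chain of \cite{KL1}, at special values of its dynamical parameter. We have not proved this.
\item At $\eta=0$ the limit $t\to1$ gives the Haldane--Shastry chain after rescaling. The corresponding limit at nonzero anisotropy is a natural candidate for the remaining question mark in \cite[Fig.~1]{KL1}.
\end{itemize}

\appendix

\section{Elliptic preliminaries}

\subsection{Elliptic functions}\label{app:ell}
The functions $f_0=\theta,f_1,f_2,f_3$ are the multiples of Jacobi's $\vartheta_1,\vartheta_4,\vartheta_3,\vartheta_2$, with argument $\pi u$ and modulus $\omega$, for which $\theta'(0)=f_a(0)=1$. The matrices $f_\alpha(u)\,\sigma^\alpha$ form a basis of the entire solutions of
\[
g(u+1)=-\sigma^3g(u)\sigma^3,\qquad g(u+\omega)=-\E^{-\pi\I(2u+\omega)}\,\sigma^1g(u)\sigma^1 .
\]
The vector $\phi$ is even. Its series gives, for a constant $\gamma\neq0$,
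\begin{equation}\label{eq:phi}
\begin{gathered}
\phi(u+1)=\sigma^3\phi(u),\qquad\phi(u+\omega)=\E^{-\pi\I(u+\omega/2)}\,\sigma^1\phi(u),\\
\phi(u+v)\wedge\phi(u-v)=\gamma\,\theta(u)\,\theta(v).
\end{gathered}
\end{equation}
With $\sn_a=f_0f_a$ and $\cs_a=f_bf_c$, Jacobi's addition formulas read
\begin{equation}\label{eq:add}
\begin{aligned}
f_a(w-d)\,f_0(w+d)&=\sn_a(w)\,\cs_a(d)+\cs_a(w)\,\sn_a(d),\\
f_b(w-d)\,f_c(w+d)&=\cs_a(w)\,\cs_a(d)+\lambda_a\,\sn_a(w)\,\sn_a(d).
\end{aligned}
\end{equation}
Here $\lambda_a=f_c''(0)-f_b''(0)$ is the difference of two half-period values of $\wp$, so it is nonzero.

\subsection{The eight-vertex model}\label{app:8v}
From \eqref{eq:8v}, $\LL(\eta/2)=\theta(\eta)\,P$ and $\LL(-\eta/2)=\theta(\eta)\,(P-1)$. So $H_1|_{t=0}$ has density $\eta\,P\,\LL'(\eta/2)/\theta(\eta)$. This equals the density in \eqref{eq:two}, by the standard identities $2\,\sn_a(u)\,\cs_a(u)=\theta(2u)$ and $\partial_u\log(\sn_a/\cs_a)=2f_a(2u)/\theta(2u)$.

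The following facts are due to Sklyanin and Baxter. We check them in our conventions.

\begin{lem}\label{lem:8v}
The functional $\chi_{\mathrm{8v}}$ defines an even admissible tensor at $t=0$, and $T_{\mathrm{8v}}$ satisfies \eqref{eq:TQ}.
\end{lem}
\begin{proof}
The $\ell_\alpha$, multiplied in reverse order, obey \eqref{eq:skl}. Indeed, both sides of the first relation vanish, and both sides of the second equal $\theta(\eta)^2\sigma^a/2$. Evenness follows from $\tr A=\tr\bar A$.

Let $\xi=\phi(\eta/2)$ and $\xi'\in\C^2$. We claim that
\begin{align*}
\LL(u)\,\bigl(\xi\otimes\phi(u)\bigr)&=\theta(u+\tfrac\eta2)\;\xi\otimes\phi(u-\eta),\\
\LL(u)\,\bigl(\xi'\otimes\phi(u)\bigr)&\equiv\theta(u-\tfrac\eta2)\;\xi'\otimes\phi(u+\eta)\pmod{\xi\otimes\C^2}.
\end{align*}
In each line the two sides have the same multipliers and agree at $u=\pm\eta/2$. For generic $\eta$, their difference divided by $\theta(u+\frac\eta2)\,\theta(u-\frac\eta2)$ is then an entire theta function of negative degree, so it vanishes. Thus $\LL(u)$ applied to $\phi(u)$ is triangular in the auxiliary space, and taking the trace gives \eqref{eq:TQ}.
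\end{proof}

\section{Local charges of the XXX chain}

The next lemma is known. We include a short proof by the method of longest Pauli strings, cf.\ \cite{Shi,Hok}.

\begin{lem}\label{lem:charges}
Let $N>2r+2$, and let $R$ be an $SU(2)$-invariant sum of the translates of an operator on $r$ consecutive sites. If $[R,H_{\textsc{xxx}}]=0$, then $R$ is a linear combination of $1,H_1,\dots,H_{r-1}$ at the \textsc{xxx} point.
\end{lem}
\begin{proof}
For $r=1$, invariance makes $R$ a scalar. For $r\geqslant2$, let $h$ be the part of $R$ made of Pauli strings that begin at site $1$ and end at site $r$. On traceless matrices define the injective map $\delta(A)=[P,1\otimes A]=-[P,A\otimes1]$. The strings of length $r+1$ in $[H_{\textsc{xxx}},R]$ give $\delta_{\mathrm{first}}\,h=\delta_{\mathrm{last}}\,h$, where the subscript names the slot acted on.

Let $r\geqslant3$, and apply an equivariant left inverse of $\delta$ to the first two slots of this equation. This gives $h=\delta_{\mathrm{last}}\,h'$ for an invariant $h'$ of length $r-1$. Substituting back and using injectivity gives $h=\delta_{\mathrm{first}}\,h'$. So $h'$ solves the same equation and determines $h$.

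For $r=2$ there is only one invariant, up to scale. Hence $h$ is unique up to scale for every $r$. The charge $H_{r-1}$ contains strings of length exactly $r$ \cite{GM}. Subtracting a multiple of it lowers $r$, and we conclude by induction.
\end{proof}

\end{document}
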